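\documentclass[epj,final,twocolumn]{svjour}
\usepackage{amsmath,amssymb}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Limits on Tracker Momentum Resolution and Optimal Layouts for SiD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{We first write the momentum resolution of a tracker with hit errors and multiple scattering as a variational problem. We then optimize over the number, positions and thicknesses of the layers at once. For stiff tracks in a uniform field $B$ and a lever arm $L$, no layout beats $\Delta p/p^2=[24\sigma\theta/(0.3B)^2L^3]^{1/2}$, where $\sigma$ and $\theta$ are the hit resolution and scattering angle of a sensor. The constant is sharp, and the limit lies 21\% below the best resolution possible with equal, equidistant layers. Next we prove a sum rule which fixes the total precision available over all momenta, and use it to design for a band of momenta. Finally we find the exact optimum at every material budget and apply the results to the Silicon Detector (SiD).}

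\maketitle

\section{Introduction: design goals}

The Silicon Detector (SiD) is one of two detectors proposed for the International Linear Collider (ILC) \cite{loi,tdr}. Its tracker must measure the muons in $e^+e^-\to ZH$, $Z\to\mu^+\mu^-$, well enough to identify the Higgs boson by recoil. Tracker performance is conventionally summarized by two constants,
\begin{equation}
\frac{\Delta p}{p^2}=a\oplus\frac{b}{p}
\label{eqn:ab}
\end{equation}
for a track perpendicular to the beamline. Potter's primer \cite{potter} lists $a=2\times10^{-5}$/GeV and $b=2\times10^{-3}$ for SiD, and closes by anticipating a further round of detector optimization. The primer is a review, and leaves open how much such a round could gain. Here we answer that question for the momentum resolution.

The difficulty is that every layer which measures a particle also scatters it. Without scattering, the best layout puts the sensors at the two ends and the middle in the ratio 1:2:1 \cite{gluckstern,karimaki}. Without hit errors, Sch\"oning found that two close pairs of layers are best \cite{schoning14}. Drasal and Riegler \cite{dr} gave the resolution of equal, equidistant layers with optimal weights in each of these two limits, and Innes \cite{innes} treated a homogeneous continuous tracker with both effects. Any one layout can be evaluated exactly \cite{schoning24}, and recent design studies search over layouts numerically \cite{zoccheddu,dorigo}. To our knowledge none of this work gives the optimum over all layouts when both effects are present.

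Write $\B=0.3B$, in units of GeV, T and m. Let every sensor have $\sigma\theta\geq\eta/p$, where the constant $\eta$ characterizes the technology. For stiff tracks in a uniform field our results are these:

\begin{enumerate}
\item \emph{Limit}. Every layout has $(\Delta p/p^2)^2\geq 24\eta/(\B^2L^3p)$, and 24 is the best constant. There is an equally sharp limit for nonuniform fields of one sign and for curved tracks.
\item \emph{Sum rule}. The inverse variance of $1/p$, integrated over $1/p$, is at most $\pi\B^2L^3/(24\eta)$. The constants in eq.~\ref{eqn:ab} obey $ab\geq12\eta/(\B^2L^3)$.
\item \emph{Momentum bands}. The best worst-case performance over a band is found exactly when $p_{max}/p_{min}\leq3+2\sqrt2$, and asymptotically for wide bands.
\item \emph{Material budget}. The optimum is found exactly for every total thickness. It consists of two end stacks, two empty gaps and a central band of layers.
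\end{enumerate}

\noindent Sect.~\ref{sec:physics} sets out the standard linear model of track fitting, within which all results are proved. Sect.~\ref{sec:limits} derives the first three results. Sect.~\ref{sec:sid} derives the fourth and turns to SiD. Each of these sections ends with further reading. No simulation is used, and the tables were evaluated by hand from the formulas in the text.

\section{Tracker physics \label{sec:physics}}

\subsection{Hits and scattering}

Consider $n\geq3$ thin layers at path lengths $0=x_1<\dots<x_n=L$, with gaps $h_i=x_{i+1}-x_i$. The quantity to be measured is $q$, the charge divided by the momentum, so that $\Delta q=\Delta p/p^2$. In the bending plane the displacement $y$ of the track obeys
\begin{equation}
y''+k(x)y=q\,\B(x)+\sum_i\alpha_i\,\delta(x-x_i)
\label{eqn:motion}
\end{equation}
with unknown initial position and direction. The functions $k$ and $\B$ are bounded, and $\B$ is not identically zero.

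For a \emph{stiff} track $k=0$, which is the parabolic model of refs. \cite{gluckstern,dr}. For a curved track, $y$ and $q$ in eq.~\ref{eqn:motion} are deviations from a reference orbit and $k$ describes focusing. A circle of curvature $\kappa$ has $k=\kappa^2$. We assume that
\begin{equation}
Q(v)=\int_0^L dx\,(v'^2-kv^2)
\end{equation}
is positive for every nonzero $v$ vanishing at both ends. This always holds for stiff tracks, and holds for a circle which turns through less than $\pi$.

Layer $i$ reports $y(x_i)$ with an error of variance $\sigma_i^2$, and deflects the particle by an angle $\alpha_i$ of variance $\theta_i^2$. All errors and deflections are uncorrelated and have zero mean. For a relativistic particle $\theta_i=s_i/p$, where $s_i\approx0.0136\,\mathrm{GeV}\sqrt{d_i/X_0}$ for material of depth $d_i$. Our one assumption about the hardware is
\begin{equation}
\sigma_is_i\geq\eta>0
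\label{eqn:eta}
\end{equation}
for the interior layers $i=2,\dots,n-1$.

A stack of $t$ identical sensors acts as one layer with hit variance $\sigma^2/t$ and scattering variance $t\theta^2$, so stacking leaves $\sigma s$ unchanged. We call $t$ the \emph{thickness}, and allow it to be any positive number when constructing optimal layouts. The lower bounds then apply in particular to whole sensors. For stiff tracks at polar angle $\vartheta$ in a barrel, replace $p$ by $p_T$ and $\eta$ by $\eta/\sqrt{\sin\vartheta}$.

\subsection{Track fitting}

A linear estimate of $q$ is a sum of the hits with weights $w_i$. Associate with the weights the \emph{filter function} $v(x)$, the solution of
\begin{equation}
v''+kv=\sum_iw_i\,\delta(x-x_i)
\end{equation}
which vanishes for $x>L$, and write $v_i=v(x_i)$. Multiplying eq.~\ref{eqn:motion} by $v$ and integrating twice by parts gives
\begin{equation*}
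\sum_iw_iy(x_i)=q\int\B v+\sum_i\alpha_iv_i+(y'v-yv')\big|_{0^-}.
\end{equation*}
The estimate is therefore unbiased exactly when $v$ also vanishes for $x\leq0$ and $\int\B v=1$.

Let $\mathcal S$ be the space of continuous functions which vanish outside $(0,L)$ and solve $v''+kv=0$ between layers. For stiff tracks these are broken lines. The weight $w_i$ is the jump of $v'$ at $x_i$, and the best linear unbiased fit has variance
\begin{equation}
(\Delta q)^2=\min_{v\in\mathcal S}\ \frac{\sum_i\left(\theta_i^2v_i^2+\sigma_i^2w_i^2\right)}{\left(\int\B v\right)^2}.
\label{eqn:var}
\end{equation}
This is the variance reported by a generalized least squares fit or a Kalman filter, and it is what we mean by resolution. Passive material at $x$ adds a nonnegative multiple of $v(x)^2$ to the numerator, so it cannot violate any lower bound below.

Since $v_1=v_n=0$, scattering in the end layers is harmless. Thickening them sends $\sigma_1$ and $\sigma_n$ to zero, and we call this limit \emph{ideal ends}.

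For Gaussian noise of known covariance $C$, eq.~\ref{eqn:var} is also the Cram\'er--Rao bound, so nonlinear fits do no better. The dependence of $C$ on $q$ carries a little extra Fisher information, $\frac12\mathrm{tr}\,(C^{-1}\partial_qC)^2$. For stiff tracks $0\leq q\,\partial_qC\leq2C$, so this adds at most $2n$ to $(p/\Delta p)^2$, which is of order $10^5$ at SiD.

\subsection{Equidistant layers}

For stiff tracks in a uniform field it is convenient to define a dimensionless variance $V$ by
\begin{equation}
(\Delta q)^2=V\,\frac{\eta}{\B^2L^3p}.
\label{eqn:V}
\end{equation}
As a benchmark, take $N+1$ equal, equidistant layers with $\sigma\theta=\eta/p$. The curvature variances from hit errors alone and from scattering alone are \cite{dr}
\begin{equation*}
\frac{\sigma^2}{L^4}\frac{720N^3}{(N-1)(N+1)(N+2)(N+3)},\qquad
\frac{\theta^2}{L^2}\frac{N^2}{N-1}.
\end{equation*}
The minimum in eq.~\ref{eqn:var} is at least the sum of the two separate minima, and hence at least twice their geometric mean. Thus $V\geq2\sqrt{720/D(1/N)}$, where
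\begin{equation*}
D(x)=(1-x)^2(1+x)(1+2x)(1+3x).
\end{equation*}
The function $\ln D$ is concave and still increasing at $x=1/3$, and $D(1/2)=15/8$ is less than $D(1/3)=160/81$. So $N=3$ is best, and for any number of equal, equidistant layers of any thickness
\begin{equation}
V\geq27\sqrt2\approx38.2.
\label{eqn:equi}
\end{equation}
Four layers attain this value at one thickness, because symmetry gives both limits the same weights.

\subsection{Further reading and exercises}

For generalizations of Gluckstern's formulas see \cite{regler,valentan}. Eq.~\ref{eqn:motion} also describes a test mass under a weak force, with scattering in the role of quantum back action, and eq.~\ref{eqn:eta} is then the uncertainty relation \cite{bk}. The filter function comes from that literature. Danilishin and Khalili \cite{dk} optimize it in the case where back action can be cancelled, and find three instantaneous measurements. Verstraete, Doherty and Mabuchi \cite{vdm} show that varying the measurement strength in time lowers the standard quantum limit. Appendix~\ref{app:ex} has exercises for all sections.

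\section{Resolution: limits and layouts \label{sec:limits}}

\subsection{Normal modes}

Since $Q$ is positive, a function in $\mathcal S$ is fixed by its interior values, which we collect in a vector $\mathbf v$. For $v\in\mathcal S$ and any $\chi$ vanishing at both ends, integration by parts shows that the bilinear form of $Q$ is
\begin{equation}
Q(v,\chi)=-\sum_iw_i\,\chi(x_i).
\label{eqn:parts}
\end{equation}
Write $Q(v)=\mathbf v^TA\mathbf v$ and $\int\B v=\boldsymbol\beta^T\mathbf v$. The matrix $A$ is positive definite, and by eq.~\ref{eqn:parts} the interior weights are $w_i=-(A\mathbf v)_i$.

Now define $r_i=s_i^2/\eta$, which is proportional to thickness, and let $R$ be the diagonal matrix of the interior $r_i$. Then $\theta_i^2=\eta r_i/p^2$ and $\sigma_i^2\geq\eta/r_i$. Dropping the end terms, the numerator of eq.~\ref{eqn:var} is at least
\begin{equation}
\eta\,\mathbf v^T\left(p^{-2}R+AR^{-1}A\right)\mathbf v.
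\label{eqn:form}
\end{equation}
The \emph{normal modes} of the layout are the solutions of $A\mathbf e_j=\lambda_jR\mathbf e_j$, with $\lambda_j>0$ and $\mathbf e_j^TR\mathbf e_l=\delta_{jl}$. In this basis the form in eq.~\ref{eqn:form} is diagonal, with entries $\eta(p^{-2}+\lambda_j^2)$. Minimizing it subject to $\boldsymbol\beta^T\mathbf v=1$ yields
\begin{equation}
\frac{1}{(\Delta q)^2}\leq\frac1\eta\sum_j\frac{\nu_j\lambda_j}{p^{-2}+\lambda_j^2},
\qquad\nu_j=\frac{(\boldsymbol\beta^T\mathbf e_j)^2}{\lambda_j}.
\label{eqn:modes}
\end{equation}
Equality holds at every $p$ if the ends are ideal, eq.~\ref{eqn:eta} is an equality and there is no passive material. We call such a layout \emph{lossless}.

The essential point is that the total weight
\begin{equation}
F_n=\sum_j\nu_j=\boldsymbol\beta^TA^{-1}\boldsymbol\beta
\end{equation}
does not depend on the thicknesses. To evaluate it, let $\phi$ solve
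\begin{equation}
-\phi''-k\phi=\B,\qquad\phi(0)=\phi(L)=0,
\end{equation}
and define $F=Q(\phi)=\int\B\phi$, which does not depend on the layers at all.

Let $\tilde\phi\in\mathcal S$ agree with $\phi$ at the layers. By eq.~\ref{eqn:parts}, $Q(v,\phi-\tilde\phi)=0$ for all $v\in\mathcal S$. Hence $Q(v,\tilde\phi)=\int\B v$, or $A\tilde{\boldsymbol\phi}=\boldsymbol\beta$, and
\begin{equation}
F_n=Q(\tilde\phi)=F-Q(\phi-\tilde\phi)\leq F.
\end{equation}
Because $\phi''$ is bounded, $F_n\to F$ as the largest gap shrinks to zero.

Three cases are useful. For stiff tracks in a uniform field, $\phi=\B x(L-x)/2$, and $\phi-\tilde\phi$ is a parabola on each gap, so
\begin{equation}
F=\frac{\B^2L^3}{12},\qquad F_n=\frac{\B^2}{12}\Big(L^3-\sum_ih_i^3\Big).
\end{equation}
For stiff tracks in any field, $-\phi'$ is the running field integral $\int_0^x\B$ minus its mean, so $F$ is $L$ times the variance of that integral along the track. For a circle turning through $\Phi=\kappa L<\pi$ in a uniform field,
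\begin{equation*}
\phi=\frac{\B}{\kappa^2}\left[\frac{\cos\kappa(x-L/2)}{\cos(\Phi/2)}-1\right],
\end{equation*}
which gives $F=\B^2\left(2\tan(\Phi/2)-\Phi\right)/\kappa^3$.

\subsection{Limit and sum rule}

\textbf{Limit.} Since $\lambda/(p^{-2}+\lambda^2)\leq p/2$, eq.~\ref{eqn:modes} shows that every layout obeys
\begin{equation}
(\Delta q)^2\geq\frac{2\eta}{pF_n}\geq\frac{2\eta}{pF}.
\label{eqn:limit}
\end{equation}
For stiff tracks in a uniform field this reads
\begin{equation}
V\geq\frac{24}{1-\sum_i(h_i/L)^3}\geq\frac{24}{1-(n-1)^{-2}}>24.
\label{eqn:24}
\end{equation}

If a tracker is at least as good as eq.~\ref{eqn:ab} at the crossover momentum $p=b/a$, then eq.~\ref{eqn:limit} gives $2a^2\geq2\eta a/(bF)$. Therefore
\begin{equation}
ab\geq\frac{\eta}{F},
\label{eqn:product}
\end{equation}
and in a uniform field the right side is $12\eta/(\B^2L^3)$.

\textbf{Sum rule.} For stiff tracks $\lambda_j$ and $\nu_j$ do not depend on $p$. Each term of eq.~\ref{eqn:modes} is then a Lorentzian in $1/p$ whose area is independent of $\lambda_j$, and
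\begin{equation}
\int_0^\infty\frac{d(1/p)}{(\Delta q)^2}\leq\frac{\pi F_n}{2\eta}\leq\frac{\pi F}{2\eta}.
\label{eqn:sum}
\end{equation}
The first inequality is an \emph{equality} for every lossless layout, whatever its thicknesses. Changing the interior thicknesses of such a layout moves precision from one momentum to another, and leaves the total unchanged. The model fails at very low $p$, but the integrand is positive, so the inequality holds over any range in which the model applies.

\subsection{Tuned layouts}

We now show that these bounds are sharp whenever $\B\geq0$. In that case $\phi>0$ inside the tracker and $\beta_i\geq0$, both by the maximum principle. Choose any positions and any momentum $p_0$, and build the lossless layout with
\begin{equation}
r_i=p_0\,\frac{\beta_i}{\phi(x_i)}.
\label{eqn:tuned}
\end{equation}
A layer with $\beta_i=0$ is omitted. This does not change $F_n$, since $\tilde\phi$ has no kink there.

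By construction $A\tilde{\boldsymbol\phi}=\boldsymbol\beta=R\tilde{\boldsymbol\phi}/p_0$. Thus $\tilde{\boldsymbol\phi}$ is a normal mode with $\lambda=1/p_0$, and $\boldsymbol\beta^T\mathbf e_j=0$ for all other modes. The whole weight $F_n$ sits in one term of eq.~\ref{eqn:modes}, and
\begin{equation}
(\Delta q)^2=\frac{\eta}{F_n}\left(\frac1{p_0}+\frac{p_0}{p^2}\right).
\label{eqn:single}
\end{equation}
For a curved track this holds at $p=p_0$, and for a stiff track at all $p$.

This \emph{tuned layout} attains the first bound in eq.~\ref{eqn:limit} at $p_0$, so it is the global optimum for the chosen positions. For stiff tracks it follows eq.~\ref{eqn:ab} exactly, with $ab=\eta/F_n$. Refining the positions sends $F_n\to F$, so none of the constants in eqs. \ref{eqn:limit}--\ref{eqn:sum} can be improved.

In a uniform field, eq.~\ref{eqn:tuned} says that at the design momentum
\begin{equation}
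\frac{\theta_i}{\sigma_i}=\frac{x_{i+1}-x_{i-1}}{x_i(L-x_i)}.
\end{equation}
In the limit of many layers the material is spread uniformly in $\ln[x/(L-x)]$, and is sparsest in the middle. Few layers are needed in practice: five equidistant tuned layers give $V=25.6$.

Compared with eq.~\ref{eqn:equi}, the limit lowers $\Delta p$ by the factor $(24/27\sqrt2)^{1/2}\approx0.79$. Equal, equidistant layers would need a field 26\% stronger to match it.

\subsection{Momentum bands}

A real tracker serves a range of momenta. For stiff tracks define the \emph{efficiency} $\epsilon(p)$ as the limiting variance $2\eta/(pF)$ divided by the actual variance. Eq.~\ref{eqn:modes} becomes
\begin{equation}
\epsilon(p)\leq\sum_j\frac{\nu_j}{F}\,\frac{1}{\cosh\ln(p\lambda_j)},\qquad\sum_j\frac{\nu_j}{F}\leq1.
\label{eqn:eff}
\end{equation}
For a band with $\rho=p_{max}/p_{min}$, let $\epsilon^\star(\rho)$ be the supremum over layouts of the smallest efficiency in the band.

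\textbf{Narrow bands.} If $\B\geq0$ and $\rho\leq3+2\sqrt2\approx5.83$, then
\begin{equation}
\epsilon^\star(\rho)=\frac{2\sqrt\rho}{1+\rho}.
\label{eqn:narrow}
\end{equation}
To prove this, put $\rho=e^{2\delta}$ and average eq.~\ref{eqn:eff} over the two edges of the band. With $\tau=\ln(\lambda_j\sqrt{p_{min}p_{max}})$, mode $j$ contributes $\nu_j/F$ times
\begin{equation*}
\frac12\left[\frac1{\cosh(\tau-\delta)}+\frac1{\cosh(\tau+\delta)}\right]
=\frac{\cosh\tau\cosh\delta}{\cosh^2\tau+\sinh^2\delta}.
\end{equation*}
The condition on $\rho$ is $\sinh\delta\leq1$, and the right side then decreases with $\cosh\tau$. Its maximum is $1/\cosh\delta$, which is the value in eq.~\ref{eqn:narrow}. By eq.~\ref{eqn:single}, layouts tuned to $p_0=\sqrt{p_{min}p_{max}}$ approach this value.

\textbf{Wide bands.} Integrating eq.~\ref{eqn:eff} over $\ln p$ gives at most $\pi$, so for every $\rho>1$
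\begin{equation}
\epsilon^\star(\rho)\leq\frac{\pi}{\ln\rho}.
\label{eqn:wide}
\end{equation}
No single tracker can stay near the limit at all momenta. Appendix~\ref{app:wide} shows that in a uniform field $\epsilon^\star(\rho)\ln\rho\to\pi$ as $\rho\to\infty$, so the constant is again sharp.

\subsection{Further reading}

The normal modes above are those of a string loaded with beads of mass $r_i$, a classical subject \cite{gk}. Eq.~\ref{eqn:sum} is similar in spirit to Mizuno's tradeoff between sensitivity and bandwidth in gravitational wave interferometers \cite{mizuno}. There the integral runs over signal frequency, while here it runs over the strength of the scattering.

\section{SiD: material and performance \label{sec:sid}}

\subsection{Fixed material budget}

Ideal ends require unlimited material, so we now cap the total. We take stiff tracks in a uniform field, and layers of thickness $t_i$ made from one type of sensor with $\sigma\theta=\eta/p$. The layers may lie anywhere in $[0,L]$. Measure $x$ in units of $L$ and put $m_i=t_i\theta L/\sigma$. Eqs. \ref{eqn:var} and \ref{eqn:V} become
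\begin{equation}
V=\min_v\ \frac{\sum_i\left(m_iv_i^2+w_i^2/m_i\right)}{\mathcal A^2},\qquad\mathcal A=\int_0^1v\,dx.
\label{eqn:budget}
\end{equation}
The budget is $\sum_im_i\leq M$. The problem is not convex in the layout, but it can be solved exactly.

\textbf{Solution.} The answer is given in terms of a parameter $z\in(0,1)$. Define
\begin{equation*}
\gamma=\frac{z^2}{2\sqrt{1-z}},\qquad g(u)=\sqrt{u^2+\gamma^2},\qquad f(u)=\frac{u}{g(u)}.
\end{equation*}
Let $\psi(u)=\sqrt{(1-u)/f(u)}$ for $z\leq u\leq1$, and let $\psi$ take the constant value $\psi_0=\psi(z)$ for $0\leq u\leq z$. Finally put
\begin{equation*}
T=\int_0^1\frac{du}{\psi},\qquad U=\int_0^1\frac{u\,du}{\psi}.
\end{equation*}
We claim that for the budget
\begin{equation}
M(z)=4T\left[\frac{\psi_0}{\gamma}+\int_z^1du\,\frac{|\psi'|}{g}\right]
\label{eqn:M}
\end{equation}
the infimum of $V$ over all layouts is
\begin{equation}
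V(z)=\frac{T^2}{U^2}\left[8T(T-U)-\gamma^2M(z)\right],
\label{eqn:Vz}
\end{equation}
and that every budget equals $M(z)$ for some $z$. See Table~\ref{tab:budget} for some values.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$z$ & $M$ & $V$ & Gap & End share\\ \hline\hline
$\to1$ & $\to0$ & $256/M$ & 0.50 & 0.25\\
0.90 & 6.20 & 51.4 & 0.41 & 0.28\\
0.75 & 13.7 & 34.4 & 0.30 & 0.33\\
0.50 & 41.7 & 27.1 & 0.16 & 0.41\\
$\to0$ & $\to\infty$ & 24 & 0 & 0.50\\ \hline
\end{tabular}
\caption{Optimal layouts at fixed budget, from eqs. \ref{eqn:M} and \ref{eqn:Vz} by Simpson's rule. Shown are the width of each empty gap in units of $L$ and the share of the material in each end stack. Equal, equidistant layers have $V\geq38.2$ at every budget.}
\label{tab:budget}
\end{center}
\end{table}

The proof uses the auxiliary function $\omega(u)=(1-u)/\psi^2-f$. It vanishes on $[z,1]$ and decreases on $[0,z]$, so it is nonnegative. The choice of $\gamma$ gives $g(z)=z(2-z)/(2\sqrt{1-z})$ and $\psi_0^2=\frac12(2-z)\sqrt{1-z}$, so that
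\begin{equation}
\int_0^1\omega\,du=\frac{z}{\sqrt{1-z}}-z\sqrt{1-z}=2\gamma.
\label{eqn:omega}
\end{equation}

\textbf{Lower bound.} Take any layout within the budget and any filter function, scaled so that $\mathcal A=U/T$. We proceed in four steps.

First we eliminate the thicknesses. Since $m_i(v_i^2+\gamma^2)+w_i^2/m_i\geq2|w_i|g(v_i)$, the numerator of eq.~\ref{eqn:budget} is at least $2J-\gamma^2M$, where
\begin{equation*}
J=\sum_i|w_i|\,g(v_i).
\end{equation*}
It therefore suffices to prove $J\geq4T(T-U)$. The odd function $G(u)=\mathrm{sgn}(u)(g(u)-\gamma)$ has derivative $|f|$. Integrating by parts,
\begin{align}
J&\geq\gamma\sum_i|w_i|-\sum_iw_iG(v_i)\nonumber\\
&=\gamma\sum_i|w_i|+\int_0^1dx\,|f(v)|\,v'^2.
\label{eqn:J1}
\end{align}

Second we pass to level sets. Let $H=\max v>0$. For all but finitely many levels $\ell\in(0,H)$, the first crossing of $\ell$ has a slope $c_1>0$ and the last has a slope $-c_2<0$. Put $P(\ell)=(c_1+c_2)/2$.

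The slope $v'$ runs from zero through $c_1$ and $-c_2$ back to zero, so $\sum_i|w_i|\geq4P(\ell)$ for each such $\ell$. By eq.~\ref{eqn:omega} the function $\omega(\ell/H)/H$ has integral $2\gamma$ over $(0,H)$, and we average this inequality against it. In the last integral of eq.~\ref{eqn:J1} we keep only the first and last crossings. The result is
\begin{equation}
J\geq2\int_0^Hd\ell\left[f(\ell)+\frac{\omega(\ell/H)}{H}\right]P(\ell).
\label{eqn:J2}
\end{equation}
As $\ell$ rises, the two crossings approach each other at a rate of at least $1/c_1+1/c_2\geq2/P$. The set where $v>\ell$ lies between them, so its length is at most $1-2\int_0^\ell d\ell'/P$. Integrating over levels,
\begin{equation}
\mathcal A\leq H-2\int_0^Hd\ell\,\frac{H-\ell}{P(\ell)}.
\label{eqn:area}
\end{equation}

Third we eliminate $P$. Subtract $4T^2$ times eq.~\ref{eqn:area} from eq.~\ref{eqn:J2}, apply the inequality of arithmetic and geometric means to the integrand, and substitute $\ell=Hu$. This gives
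\begin{equation}
J-4T^2\mathcal A\geq8T\,\Psi(H)-4T^2H,
\label{eqn:J3}
\end{equation}
where
\begin{equation*}
\Psi(H)=\int_0^1du\,\sqrt{(1-u)\left[H^3f(Hu)+H^2\omega(u)\right]}.
\end{equation*}

Fourth we eliminate $H$, by showing that $\Psi$ is convex. At fixed $u$ the integrand is $\sqrt{1-u}$ times the length of the vector with components $H\sqrt\omega$ and $H^{3/2}f(Hu)^{1/2}$. The first is linear in $H$. The second is a positive multiple of $\tau^2(1+\tau^2)^{-1/4}$ with $\tau=Hu/\gamma$, whose second derivative is
\begin{equation*}
\left(2+\tfrac32\tau^2+\tfrac34\tau^4\right)(1+\tau^2)^{-9/4}>0.
\end{equation*}
The length of a vector with nonnegative convex components is convex, so $\Psi$ lies above its tangent at $H=1$.

Because $f+\omega=(1-u)/\psi^2$, we have $\Psi(1)=T-U$ and $\Psi'(1)=T-U+\frac12\int_0^1\psi\,(uf)'du$. Wherever $\psi'\neq0$ we have $f=(1-u)/\psi^2$, so two integrations by parts give
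\begin{align*}
\int_0^1\psi\,(uf)'du&=-\int_0^1uf\psi'\,du\\
&=\int_0^1u(1-u)\left(\frac1\psi\right)'du=2U-T.
\end{align*}
All boundary terms vanish. Hence $\Psi'(1)=T/2$, and $\Psi(H)\geq T-U+\frac12T(H-1)$. The right side of eq.~\ref{eqn:J3} is then at least $4T^2-8TU$ for every $H$. With $\mathcal A=U/T$ this is $J\geq4T(T-U)$, as required.

\textbf{Optimal layout.} Let $v_\star$ be symmetric about $x=1/2$, and defined on the left half by
\begin{equation*}
x=\frac1{2T}\int_0^{v_\star}\frac{du}{\psi}.
\end{equation*}
It is concave, has height 1 and area $U/T$, and its slope on the left half is $2T\psi(v_\star)$. Distribute material according to $dm=|dv_\star'|/g(v_\star)$, counting the jumps of $v_\star'$ at the two ends. The layout has three kinds of region:

\begin{enumerate}
\item At each end, a stack with $m=2T\psi_0/\gamma$.
\item Next to each stack, an empty gap of width $z/(2T\psi_0)$.
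\item Between the gaps, a band of density $|v_\star''|/g(v_\star)$.
\end{enumerate}

\noindent The total is $M(z)$. Integrating by parts and using eq.~\ref{eqn:omega},
\begin{align*}
\int g(v_\star)^2dm&=4T\left[\gamma\psi_0+\int_z^1g|\psi'|\,du\right]\\
&=4T\left[2\gamma\psi_0+\int_0^1f\psi\,du\right]\\
&=4T\int_0^1(f+\omega)\psi\,du=4T(T-U).
\end{align*}

Now take finite layouts of total $M(z)$ whose end stacks converge to those above and whose interior layers converge weakly to the band. Give the interior layers the weights $w_i=-m_ig(v_\star(x_i))$. Both $v(x)$ and the end slopes are sums of these weights against continuous kernels, so they converge to those of $v_\star$. The numerator of eq.~\ref{eqn:budget} tends to
\begin{equation*}
\int\left(v_\star^2+g(v_\star)^2\right)dm=8T(T-U)-\gamma^2M,
\end{equation*}
and $\mathcal A\to U/T$. Thus $V(z)$ is approached. In particular it is approached by many identical thin sensors placed at the quantiles of $dm$.

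\textbf{Limiting cases.} As $z\to0$ we have $\gamma\to0$, $\psi_0\to1$, $T\to2$ and $U\to4/3$. Then $M\to\infty$ while $\gamma^2M\leq8T\psi_0\gamma\to0$, and $V\to24$.

As $z\to1$ we have $\gamma\to\infty$, $T\psi_0\to1$, $U\psi_0\to1/2$ and $\gamma\psi_0^2\to1/4$. Then $M\sim8/\gamma\to0$ and $MV\to256$. The band shrinks to a point holding half of the material, which is the classical 1:2:1 layout. Since $M(z)$ is continuous, every budget occurs, and the proof is complete.

\subsection{Silicon Detector (SiD)}

We model the SiD barrel by five equidistant strip layers at radii 22, 47, 72, 97 and 122~cm in a 5~T field \cite{potter,tdr}. We assume $\sigma=7\,\mu$m and $0.8\%\,X_0$ per layer \cite{ecfa}, so that $\eta=8.5\times10^{-9}$~GeV\,m and $\theta L/\sigma=212\,\mathrm{GeV}/p$. For prompt tracks the small ILC beam spot supplies an ideal inner end at $x=0$. The vertex detector and the beam pipe are left out.

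With these values eq.~\ref{eqn:product} requires
\begin{equation}
ab\geq2.5\times10^{-8}/\mathrm{GeV}
\end{equation}
for any number and arrangement of such strips, compared with $4\times10^{-8}$/GeV for the constants in ref.~\cite{potter}. A goal which kept $a$ and halved $b$ could not be met by rearranging or adding strips. With sensors of vertex detector quality throughout ($5\,\mu$m and $0.3\%\,X_0$), the bound falls to $1.1\times10^{-8}$/GeV.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
$p$ [GeV] & 26.5 & 53 & 106\\ \hline\hline
Five equidistant layers & 6.69 & 3.81 & 2.61\\
Same sensors, regrouped & 5.74 & 3.42 & 2.53\\
Optimum for this band & 4.86 & 3.07 & 2.43\\
Limit at each $p$ & 4.34 & 3.07 & 2.17\\ \hline
\end{tabular}
\caption{Resolution $\Delta p/p^2$ (in $10^{-5}$/GeV) in the SiD barrel model. The first two rows follow from eq.~\ref{eqn:var}, the third from eq.~\ref{eqn:single} with $p_0=53$~GeV and $F_n\to F$, and the last from eq.~\ref{eqn:limit}.}
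\label{tab:sid}
\end{center}
\end{table}

See Table~\ref{tab:sid} for a comparison at three momenta. In the second row the same five sensors are regrouped, with single layers at $L/3$ and $2L/3$ and a stack of three at $L$. With $m=\theta L/\sigma$, eq.~\ref{eqn:var} gives
\begin{equation*}
V=\frac{9\left[(45+m^2)(48+m^2)-1296\right]}{m\,(165+2m^2)}.
\end{equation*}
This improves the resolution by 14\%, 10\% and 3\% at the three momenta, and worsens it by 4\% as $p\to\infty$. It also needs more silicon area, because sensors move outward. At 53~GeV no layout of these strips can gain more than about 19\%.

At $\sqrt s=250$~GeV the muons from $ZH$ events have momenta between about 24 and 86~GeV, a ratio of 3.6. For central tracks eq.~\ref{eqn:narrow} therefore applies. The layout with the best worst-case efficiency is the one tuned to about 46~GeV, and that efficiency is 83\%.

\subsection{Further reading}

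The passage to level sets in eqs. \ref{eqn:J2} and \ref{eqn:area} is a one-dimensional form of symmetrization, for which see P\'olya and Szeg\H{o} \cite{ps}. The engineering constraints on the SiD tracker are described in \cite{loi,tdr}.

\section{Conclusion: performance and optimization}

We have optimized the momentum resolution of a tracker over all layouts, with hit errors and multiple scattering treated together. The sensor enters the limit only through $\eta$, and the magnet and lever arm only through $F$. The layout decides at which momenta the available precision is spent. In a uniform field the best resolution at a chosen momentum scales as
\begin{equation*}
\frac{\Delta p}{p}\propto\frac{\sigma^{1/2}\,(d/X_0)^{1/4}\,p^{1/2}}{B\,L^{3/2}},
\end{equation*}
which can be used directly to trade sensor performance against field and radius in a costing exercise.

Some questions remain. For a small number of indivisible sensors our results give a lower bound, but not the exact best positions. For wide bands the optimum is known only asymptotically. The model also omits energy loss, misalignment, the tails of the scattering distribution and the redundancy needed for track finding, and the budget counts thickness rather than cost. The layouts found here are therefore starting points for full simulation, and eq.~\ref{eqn:limit} shows how much a search over layouts can still gain within the model.

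\appendix
\section*{Appendices}

\section{Exercises \label{app:ex}}

\begin{enumerate}
\item Evaluate eq.~\ref{eqn:var} for three layers with ideal ends. Show that the best position and thickness of the middle layer give $V=32$.
\item Calculate $F$ for a short dipole at the center of the tracker. Where does eq.~\ref{eqn:tuned} place the material?
\item Derive the expression for $V$ of the regrouped SiD layout, and compare its limit at low momentum with that of the equidistant layout.
\end{enumerate}

\section{Wide momentum bands \label{app:wide}}

We show that eq.~\ref{eqn:wide} is asymptotically attained in a uniform field. Set $L=\B=1$, take ideal ends, and let the material have density $r(x)=r_0\exp(\Lambda x^3)$. For a smooth $v$ vanishing at 0 and 1, the ratio in eq.~\ref{eqn:var} becomes
\begin{equation}
\frac{\eta}{p}\,\frac{\int_0^1dx\left[(r/p)\,v^2+(p/r)\,v''^2\right]}{\left(\int_0^1v\,dx\right)^2}.
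\label{eqn:cont}
\end{equation}
This is the limit for equidistant layers with $r_i=h\,r(x_i)$ and $v$ interpolated between them, as $h\to0$. At fixed $\Lambda$ the convergence is uniform over the compact family of functions used below, so one finite layout serves the whole band.

First we need a local profile with a small value of
\begin{equation*}
E(\chi)=\int_{-\infty}^\infty d\xi\left(e^{-\xi}\chi^2+e^\xi\chi''^2\right).
\end{equation*}
Let $Y(\xi)=K_0(2e^{i\pi/4}e^{-\xi/2})$, where $K_0$ is the modified Bessel function, so that $Y''=ie^{-\xi}Y$. As $\xi\to-\infty$, $Y$ decays faster than any exponential. As $\xi\to+\infty$,
\begin{equation*}
Y=\frac\xi2-\gamma_E-\frac{i\pi}4+O(\xi e^{-\xi}),
\end{equation*}
where $\gamma_E$ is Euler's constant, and the expansion may be differentiated. The profile $\chi_0=-(4/\pi)\,\mathrm{Im}\,Y$ therefore tends to 0 on the left and to 1 on the right. Since $\mathrm{Im}(\bar YY')'=e^{-\xi}|Y|^2$,
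\begin{equation*}
E(\chi_0)=\frac{16}{\pi^2}\int d\xi\,e^{-\xi}|Y|^2=\frac{16}{\pi^2}\cdot\frac\pi8=\frac2\pi.
\end{equation*}
Given a small $\delta>0$, we cut off the tails to obtain a smooth $\chi$ which equals 0 far to the left and 1 far to the right, with $E(\chi)\leq2/\pi+\delta$.

For $x_0\in[\delta,1-\delta]$ put $\Gamma=3\Lambda x_0^2$ and $\xi=\Gamma(x_0-x)$. At the momentum $p=r(x_0)/\Gamma^2$ use the filter function $v=(x/x_0)\chi(\xi)$, which vanishes at both ends when $\Lambda$ is large. We have
\begin{equation*}
\frac{r(x)}{p}=\Gamma^2\exp\left(-\xi\,\frac{x^2+xx_0+x_0^2}{3x_0^2}\right).
\end{equation*}
As $\Lambda\to\infty$ the exponential tends to $e^{-\xi}$ for bounded $\xi$, and it is at most $e^{-\xi/3}$ for $\xi>0$. By dominated convergence the upper integral in eq.~\ref{eqn:cont} is $\Gamma[E(\chi)+o(1)]$, while $\int v=x_0/2+o(1)$, both uniformly in $x_0$.

The variance is thus at most $12\eta\Lambda[E(\chi)+o(1)]/p$. Comparing with the limit $24\eta/p$,
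\begin{equation*}
\epsilon(p)\geq\frac{2}{\Lambda\left[2/\pi+\delta+o(1)\right]}.
\end{equation*}
As $x_0$ varies, $\ln p$ covers an interval of length at least $\Lambda[(1-\delta)^3-\delta^3]-O(1)$, which can be moved anywhere by the choice of $r_0$. Letting $\Lambda\to\infty$ and then $\delta\to0$ gives $\liminf\epsilon^\star(\rho)\ln\rho\geq\pi$.

\begin{thebibliography}{99}

\bibitem{loi} H.~Aihara et al. SiD Letter of Intent. 2009, arXiv:0911.0006.

\bibitem{tdr} T.~Behnke et al. The International Linear Collider Technical Design Report, Volume 4: Detectors. 2013, arXiv:1306.6329.

\bibitem{potter} C.~Potter. Primer on ILC Physics and SiD Software Tools. 2020, arXiv:2002.02399.

\bibitem{gluckstern} R.~L.~Gluckstern. Uncertainties in track momentum and direction, due to multiple scattering and measurement errors. {\em Nucl. Instrum. Meth.}, 24:381, 1963.

\bibitem{karimaki} V.~Karim\"aki. Explicit covariance matrix for particle measurement precision. {\em Nucl. Instrum. Meth.}, A410:284, 1998.

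\bibitem{schoning14} A.~Sch\"oning. Three-Dimensional Triplet Tracking for LHC and Future High Rate Experiments. 2014, arXiv:1408.5536.

\bibitem{dr} Z.~Drasal and W.~Riegler. An extension of the Gluckstern formulas for multiple scattering: analytic expressions for track parameter resolution using optimum weights. 2018, arXiv:1805.12014, eqs. 28 and 36.

\bibitem{innes} W.~R.~Innes. Some formulas for estimating tracking errors. SLAC-PUB-5837, 1992.

\bibitem{schoning24} A.~Sch\"oning. A General Track Fit based on Triplets. 2024, arXiv:2406.05240.

\bibitem{zoccheddu} S.~Zoccheddu, S.~R.~Qasim, P.~Owen, and N.~Serra. Large Language Models for Physics Instrument Design. 2026, arXiv:2601.07580.

\bibitem{dorigo} T.~Dorigo et al. On the Codesign of Scientific Experiments and Industrial Systems. 2026, arXiv:2603.26613.

\bibitem{regler} M.~Regler and R.~Fr\"uhwirth. Generalization of the Gluckstern formulas I. {\em Nucl. Instrum. Meth.}, A589:109, 2008.

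\bibitem{valentan} M.~Valentan, M.~Regler, and R.~Fr\"uhwirth. Generalization of the Gluckstern formulas II. {\em Nucl. Instrum. Meth.}, A606:728, 2009.

\bibitem{bk} V.~B.~Braginsky and F.~Ya.~Khalili. {\em Quantum Measurement}. Cambridge University Press, 1992.

\bibitem{dk} S.~L.~Danilishin and F.~Ya.~Khalili. Stroboscopic Variation Measurement. 2002, gr-qc/0202100.

\bibitem{vdm} F.~Verstraete, A.~C.~Doherty, and H.~Mabuchi. Sensitivity optimization in quantum parameter estimation. 2001, quant-ph/0104116.

\bibitem{gk} F.~R.~Gantmacher and M.~G.~Krein. {\em Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}. AMS Chelsea, 2002.

\bibitem{mizuno} J.~Mizuno. {\em Comparison of optical configurations for laser-interferometric gravitational-wave detectors}. PhD thesis, Universit\"at Hannover, 1995.

\bibitem{ecfa} ECFA Higgs, electroweak, and top Factory Study. 2025, arXiv:2506.15390.

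\bibitem{ps} G.~P\'olya and G.~Szeg\H{o}. {\em Isoperimetric Inequalities in Mathematical Physics}. Princeton University Press, 1951.

\end{thebibliography}

\end{document}
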